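\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}

\title{Ramification breaks and non-split Cartan images of elliptic curves}
\author{Claude}
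\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>7$, and let $E/\Q$ be a non-CM elliptic curve whose mod $p$ Galois image normalises a non-split Cartan subgroup. Bisatt, Furio and Lombardo used $p$-adic Hodge theory to show that the $p$-adic image of $E$ is the inverse image of the normaliser of a non-split Cartan modulo some $p^n$. We give a short proof, whose main step is to compute one ramification break in the $p^2$-division field and apply local class field theory.

Combined with the Hasse--Arf theorem, the same computation gives their description of the $p$-adic image over $\Qp$ in terms of the $j$-invariant, with no restriction on the level.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an elliptic curve $E$ and a prime $p$, let $\rho_{E,p^n}$ and $\rho_{E,p^\infty}$ be the Galois representations on $E[p^n]$ and on the Tate module. When $E$ is defined over $\Q$ and has no complex multiplication (CM), Serre proved that $\rho_{E,p^\infty}$ has open image in $\GL_2(\Z_p)$ \cite{Ser68}, and he asked whether $\rho_{E,p}$ is surjective for all $p$ beyond an absolute bound \cite{Ser72}. The remaining obstacle is the possibility that $\im\rho_{E,p}$ lies in the normaliser $C_{ns}^+(p)$ of a non-split Cartan subgroup. Bisatt, Furio and Lombardo determined the shape of the $p$-adic image in this case, and our purpose is to give a short proof of their theorem.

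We write $C_{ns}^+(p^n)$ for the corresponding group modulo $p^n$, and $\pi_n:\GL_2(\Z_p)\to\GL_2(\Z/p^n\Z)$ for reduction. Statements about images are understood in a suitable basis.

\begin{theorem}[{\cite[Theorem 1.1]{BFL}}]\label{thm:global}
For every prime $p>7$ and every non-CM elliptic curve $E/\Q$ with $\im\rho_{E,p}\subseteq C_{ns}^+(p)$, we have
\[
\im\rho_{E,p^\infty}=\pi_n^{-1}\bigl(C_{ns}^+(p^n)\bigr)\qquad\text{for some integer } n\ge1.
\]
\end{theorem}

The method also gives the local classification. Let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$ and $v(0)=\infty$. The semistability defect of $E/\Qp$ is the least degree of an extension over which $E$ becomes semistable. We allow the level $n=\infty$, for which $\pi_\infty$ is the identity and $C_{ns}^+(p^\infty)=C_{ns}^+\subset\GL_2(\Z_p)$.

\begin{theorem}\label{thm:local}
Let $p>7$, and let $E/\Qp$ be an elliptic curve with $\im\rho_{E,p}\subseteq C_{ns}^+(p)$. Denote its semistability defect by $e$ and its $j$-invariant by $j$, and put
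\[
n_0=\begin{cases}
\infty&\text{if } e\in\{1,2\},\\
\lfloor v(j)/3\rfloor&\text{if } e\in\{3,6\},\\
\lfloor v(j-1728)/2\rfloor&\text{if } e=4.
\end{cases}
\]
Then $E$ has potentially good supersingular reduction, $n_0\ge1$, and:
\begin{enumerate}
\item $\im\rho_{E,p^{n_0}}$ is a subgroup of $C_{ns}^+(p^{n_0})$ of index $1$ or $3$, and the index is $1$ unless $e\in\{3,6\}$ and $p\equiv2,5\bmod 9$;
\item $\im\rho_{E,p^\infty}=\pi_{n_0}^{-1}(\im\rho_{E,p^{n_0}})$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.3]{BFL}, except that the hypothesis $p>\sqrt{n_0+1}$, imposed there when $e\ge3$, has been dropped.

\subsection{The approach via ramification}
The kernel of $\im\rho_{E,p^2}\to\im\rho_{E,p}$ can be viewed as a subspace $\fg_1$ of $M_2(\F_p)$. The difficulty in Theorem~\ref{thm:global} is to show that $\fg_1$ contains the Cartan subalgebra $\fc\cong\F_{p^2}$. Once this is known, elementary group theory determines the higher levels.

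We work over a tame extension $F/\Qp$ of ramification index $p^2-1$ that contains $E[p]$. If $P$ has order $p^2$, a Newton polygon shows that $F(P)/F$ has degree $p^2$ and a single ramification break, at $p^2-1$. By local class field theory, the units $1+p\cO_F$ therefore map onto a subspace of $\fg_1$ of dimension at least two, and they do so through the residue field of $F$. Inertia acts trivially on the residue field, so this subspace commutes with the image of inertia. Hence it is $\fc$.

For Theorem~\ref{thm:local} we must also find the largest $m$ for which $E[p^m]$ generates an abelian extension of a certain field of good reduction. For $m\le n_0$ the division field is that of a Lubin--Tate group. For $m=n_0+1$ the same break computation produces a non-integral upper break, which cannot occur in an abelian extension.

\subsection{Relation to existing literature}

\subsubsection*{The original proof}
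Furio \cite[Theorem 1.6]{Fur} reduced Theorem~\ref{thm:global} to the exclusion of one group $G_{ns}^\#(p^2)$, for which $\fg_1$ is a hyperplane not containing $\fc$. In \cite{BFL} this group is excluded using Volkov's filtered $\varphi$-modules, Witt bivectors, a new family of division polynomials and an analysis of congruences between their roots. The formula for $n_0$ requires in addition Dieudonn\'e modules and estimates for formal logarithms. Here these two steps are replaced by Proposition~\ref{prop:key} and Section~\ref{sec:local}, and no result of \cite{BFL} or \cite{Fur} is assumed. The idea of comparing $E$ with a curve of $j$-invariant $0$ or $1728$ by Krasner's lemma comes from \cite{BFL}, as does the use of ramification to detect growth. We do not recover their explicit $p$-adic Hodge theory, and we do not repeat their deduction of adelic bounds from Theorem~\ref{thm:global}.

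\subsubsection*{Known ingredients}
Section~\ref{sec:prelim} contains no new results, but we include proofs. Lemma~\ref{lem:group} is a special case of \cite[Theorem 3.14]{Fur}, which builds on Zywina's work \cite{Zyw}. The facts about $E[p]$ follow Serre's method \cite[\S1]{Ser72}; see \cite{Smi}, \cite[\S3]{FL} and \cite[\S4]{Fur}. Valuation arguments like those in Lemmas~\ref{lem:polygon} and~\ref{lem:modp} appear in \cite[\S3.2]{MB}. The link between supersingular curves over $\Z_p$ and Lubin--Tate groups is well known; see for instance \cite[\S3]{Hab}. Lemma~\ref{lem:break} is modelled on the classical computation of the break of an Artin--Schreier extension.

Besides standard local theory, Theorem~\ref{thm:global} needs two global results, on which \cite{BFL} also relies. They are Serre's open image theorem and the exclusion of an index $3$ subgroup of $C_{ns}^+(p)$ by Furio and Lombardo \cite{FL}. Both are stated in Section~\ref{sec:global}, and neither distinguishes $G_{ns}^\#(p^2)$ from the groups allowed by the theorem.

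\subsubsection*{Actions of $\Z_{p^2}/(p^n)$}
Love, Studnia and Vonk \cite{LSV} describe non-split Cartan structures as actions of $\Z_{p^2}/(p^n)$ on the group scheme $E[p^n]$. Studnia \cite{Stu} studies such actions over local fields, and gives criteria for the image of inertia on $E[p^n]$ to lie in a non-split Cartan subgroup \cite[Proposition 4.29]{Stu}. We have seen only excerpts of that preprint. It overlaps with Section~\ref{sec:local} and may contain Theorem~\ref{thm:local}, so we claim no priority for dropping the hypothesis on $n_0$. Our argument uses neither group schemes nor deformation theory.

\subsection{Layout}
Section~\ref{sec:prelim} treats the group theory and the $p$-torsion, and Section~\ref{sec:ram} proves that $\fg_1\supseteq\fc$. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local} and Theorem~\ref{thm:global} in Section~\ref{sec:global}. The last section does not depend on Section~\ref{sec:local}.

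\section{Preliminaries}\label{sec:prelim}

\subsection{Cartan subgroups and their lifts}
Let $p$ be odd and let $\varepsilon\in\Z$ be a non-square modulo $p$. Put
\[
s=\begin{pmatrix}0&\varepsilon\\1&0\end{pmatrix},\qquad w=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \cO=\Z_p[s],\qquad \fc=\cO/p\cO\cong\F_{p^2}.
\]
Then $C_{ns}=\cO^\times$ and $C_{ns}^+=C_{ns}\cup wC_{ns}$. We have $M_2(\Z_p)=\cO\oplus\cO w$, and conjugation by $w$ is the non-trivial automorphism of $\cO$. It follows that the normaliser of $\cO/p^m\cO$ in $\GL_2(\Z/p^m\Z)$ is $C_{ns}^+(p^m)$, and that an element of $\cO$ which is non-scalar modulo $p$ has centraliser $\cO/p^m\cO$ in $M_2(\Z/p^m\Z)$. Elements of $C_{ns}^+(p)\setminus C_{ns}(p)$ have trace zero. Their squares are therefore scalar, and their orders divide $2(p-1)$.

For a closed subgroup $G\subseteq\GL_2(\Z_p)$ and $i\ge1$, write $G(p^i)=\pi_i(G)$ and $G_i=G\cap\ker\pi_i$. The map $1+p^iX\mapsto X\bmod p$ identifies $G_i/G_{i+1}$ with a subspace $\fg_i\subseteq M_2(\F_p)$, which is stable under conjugation by $G(p)$.

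\begin{lemma}\label{lem:group}
Suppose that $G(p)\subseteq C_{ns}^+(p)$, that $G(p)$ contains an element $\gamma\in\fc^\times$ with $\gamma^2\notin\F_p$, and that $\fg_1\supseteq\fc$. After conjugating $G$ by a matrix congruent to $1$ modulo $p$, there is a level $n\in\{1,2,\dots,\infty\}$ such that $G(p^n)$ is the inverse image of $G(p)$ in $C_{ns}^+(p^n)$ and $G=\pi_n^{-1}(G(p^n))$.
\end{lemma}

\begin{proof}
Taking $p$-th powers shows that $\fg_i\subseteq\fg_{i+1}$. Conjugation by $\gamma$ acts on $M_2(\F_p)/\fc\cong\fc w$ as multiplication by $\gamma^{1-p}$. This element has norm $1$ and is not $\pm1$, so it is not in $\F_p$ and the action is irreducible. Each $\fg_i$ is therefore $\fc$ or $M_2(\F_p)$. Let $n$ be the first index with $\fg_n=M_2(\F_p)$, or $\infty$ if there is none. As $G$ is closed, it contains $\ker\pi_n$.

Let $\tau\in G$ be the prime-to-$p$ part of a lift of $\gamma$. By Hensel's lemma, $\Z_p[\tau]$ contains a matrix $s'\equiv s\bmod p$ with $s'^2=\varepsilon$. Passing to the basis $(e_1,s'e_1)$, where $e_1$ is the first basis vector, we may assume that $\tau\in\cO$.

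Let $m\le n$ be finite. Conjugation by $\tau$ is trivial on the graded pieces $\fg_1=\dots=\fg_{m-1}=\fc$ of the $p$-group $G_1/G_m$. Since $\tau$ has order prime to $p$, it centralises $G_1/G_m$. Thus $G_1/G_m$ lies in $1+p\cO$ modulo $p^m$, and the two groups are equal because both have order $p^{2(m-1)}$. For $g\in G$, the conjugate $g\tau g^{-1}$ reduces to $\gamma$ or $\gamma^p$, so it lies in $\tau G_1\cup\tau^pG_1$ and hence in $\cO$ modulo $p^m$. Therefore $g$ normalises $\cO/p^m\cO$. We have shown that $G(p^m)$ lies in $C_{ns}^+(p^m)$ and contains the kernel of $C_{ns}^+(p^m)\to C_{ns}^+(p)$. Now take $m=n$, or pass to the limit if $n=\infty$.
\end{proof}

\subsection{Supersingularity and the $p$-torsion}
The following assumptions hold until the end of Section~\ref{sec:local}.

\begin{setup}\label{setup}
The prime $p$ is greater than $7$, the elliptic curve $E/\Qp$ is given by $y^2=x^3+a_4x+a_6$, and $G=\im\rho_{E,p^\infty}$ satisfies $G(p)\subseteq C_{ns}^+(p)$. We write $d$ for the valuation of the discriminant of this equation.
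\end{setup}

When the reduction is potentially good, the semistability defect is $e=12/\gcd(12,d)\in\{1,2,3,4,6\}$ \cite[\S5.6]{Ser72}.

\begin{lemma}\label{lem:ss}
The curve $E$ has potentially good supersingular reduction.
\end{lemma}

\begin{proof}
Suppose not. The hypothesis on $G(p)$ is preserved by quadratic twists, and twisting by $p$ changes $d$ by $6$. We may thus assume that $E$ has multiplicative or good ordinary reduction over an extension of ramification index at most $4$. The inertia group of this extension acts on $E[p]$ with eigenvalues $1$ and $\chi$, where $\chi$ is the mod $p$ cyclotomic character \cite[\S\S1.11--1.12]{Ser72}. An element of $C_{ns}^+(p)$ with eigenvalue $1$ is the identity or has trace zero. So $\chi^2$ is trivial on this inertia group, which forces $p-1\le8$, a contradiction.
\end{proof}

\begin{notation*}
We write $\Gamma_L$ for the absolute Galois group of $L$, and use the following throughout.
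\begin{center}
\begin{tabular}{cl}
$\Q_{p^2}$, $I$ & the unramified quadratic extension of $\Qp$, and the inertia subgroup of $\Gamma_{\Qp}$\\
$\lambda$ & $(p^{1/12})^d$, for a fixed twelfth root of $p$\\
$K$, $F$ & the fields $\Q_{p^2}(\lambda)$ and $K(E[p])$\\
$\cE$ & the model $Y^2=X^3+AX+B$ of $E_K$, with $A=a_4/\lambda^4$ and $B=a_6/\lambda^6$\\
$\nu$ & $1/(p^2-1)$\\
$\fm_{>r}$ & $\{t\in\overline{\Q}_p: v(t)>r\}$.
\end{tabular}
\end{center}
\end{notation*}

Since $24\mid p^2-1$, the field $\Q_{p^2}$ contains the twelfth roots of unity. So $K/\Qp$ is Galois, of degree $2e$ and ramification index $e$. The extension $F/\Qp$ is then Galois of degree prime to $p$, and in particular tame. The discriminant of $\cE$ is a unit, so
\begin{equation}\label{eq:AB}
3v(A)=v(j)\ge0\qquad\text{and}\qquad 2v(B)=v(j-1728)\ge0,
\end{equation}
and $\cE$ has good supersingular reduction. All its $p$-power torsion lies in its formal group. We identify a point of the formal group with its parameter $t=-X/Y\in\fm_{>0}$.

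\begin{lemma}\label{lem:polygon}
The Newton polygon of $[p](t)$ consists, in degrees up to $p^2$, of the single segment from $(1,1)$ to $(p^2,0)$. Thus the non-zero points of $\cE[p]$ have valuation $\nu$. Moreover, $F/\Qp$ has ramification index $p^2-1$.
\end{lemma}

\begin{proof}
Write $[p](t)=\sum c_it^i$. Then $c_1=p$, the first unit coefficient is $c_{p^2}$, and $p\mid c_i$ whenever $p\nmid i$ \cite[IV.4.4]{Sil}. Suppose that the segment ending at $(p^2,0)$ starts at $(i,v(c_i))$ with $i>1$. Then $0<v(c_i)<1$, so $p\mid i$, and $ev(c_i)$ is a positive integer less than $e<p$. Some point of $\cE[p]$ then has valuation $v(c_i)/(p^2-i)$, a fraction whose denominator is divisible by $p$. This contradicts the tameness of $F$.

The inertia group of $F/\Qp$ is cyclic and embeds in $\Z/e\Z\times C_{ns}^+(p)$, a group killed by $p^2-1$. Since $\nu\in v(F^\times)$, its order is exactly $p^2-1$.
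\end{proof}

\begin{lemma}\label{lem:modp}
The following hold.
\begin{enumerate}
\item The group $\rho_{E,p}(I)$ is generated by an element $\gamma\in\fc^\times$ with $\gamma^2\notin\F_p$.
\item We have $\rho_{E,p}^{-1}(C_{ns}(p))=\Gamma_{\Q_{p^2}}$.
\item The index of $G(p)$ in $C_{ns}^+(p)$ is $1$ or $3$, and it is $1$ unless $e\in\{3,6\}$ and $p\equiv2,5\bmod9$.
\end{enumerate}
\end{lemma}

\begin{proof}
By tameness, $\rho_{E,p}(I)$ is cyclic; let $\gamma$ be a generator. For a non-zero point $(x,y)\in E[p]$ we have
\[
v(x/y)=\nu-\frac d{12}=\frac{b}{p^2-1},\qquad\text{where } b=1-\frac{(p^2-1)d}{12}.
\]
The order of $\gamma$ is therefore divisible by $(p^2-1)/h$, where $h=\gcd(b,p^2-1)$. Now $h$ divides $12b+(p^2-1)d=12$, and $b$ is odd, so $h\in\{1,3\}$. As $(p^2-1)/3>2(p-1)$, the square of $\gamma$ is not scalar, and (i) follows. A Frobenius element conjugates $\gamma$ to $\gamma^p\ne\gamma$, so $G(p)\not\subseteq C_{ns}(p)$. This gives (ii), and shows that the index in (iii) divides $h$.

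Finally, suppose that $h=3$. Then $3\nmid d$ and $9\nmid p^2-1$. The first condition means that $e\in\{3,6\}$, and it implies $v(A)\ne0$. The reduction of $\cE$ is then supersingular with $j$-invariant $0$, so $p\equiv2\bmod3$ \cite[V.4.4]{Sil}. Hence $p\equiv2,5\bmod 9$.
\end{proof}

\section{Ramification of the $p^2$-torsion}\label{sec:ram}

The aim of this section is to verify the remaining hypothesis of Lemma~\ref{lem:group}.

\begin{proposition}\label{prop:key}
Under Setup~\ref{setup}, we have $\fg_1\supseteq\fc$.
\end{proposition}

We will use the following facts about a finite abelian extension $M/L$ of $p$-adic fields, with Galois group $N$ and upper ramification groups $N^m$.
\begin{itemize}
\item[(R1)] The image of $N^m$ in a quotient of $N$ is the $m$-th upper ramification group of that quotient \cite[IV, \S3]{Ser79}.
\item[(R2)] For each integer $m\ge1$, the reciprocity map sends the $m$-th higher unit group $U_L^m$ onto $N^m$. If $M$ and $L$ are Galois over $\Qp$, this map is $\Gamma_{\Qp}$-equivariant, the action on $N$ being by conjugation \cite[XV, \S2 and XI, \S3]{Ser79}.
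\item[(R3)] The breaks of the upper filtration of $N$ are integers (Hasse--Arf, \cite[IV, \S3]{Ser79}).
\end{itemize}

\subsection{Division by $p$}
Let $\cF$ be a one-dimensional formal group law over $\cO_K$ whose series $[p](t)$ has the Newton polygon of Lemma~\ref{lem:polygon}. As in any such formal group, the difference of two points $Q,Q'$ for the group law has valuation $v(Q-Q')$. The segment from $(1,1)$ to $(p^2,0)$, when extended, meets the vertical axis at height $1+\nu=p^2\nu$. The Newton polygon of $[p](t)-R$ therefore gives the following.
\begin{itemize}
\item[(D1)] If $0<v(R)<1+\nu$, all $p^2$ solutions of $[p]Q=R$ have valuation $v(R)/p^2$.
\item[(D2)] For $r\ge\nu$, the map $[p]:\fm_{>r}\to\fm_{>r+1}$ is bijective and adds $1$ to valuations.
\end{itemize}
By (D2), the group $\fm_{>\nu}$ has no $p$-torsion, and each $R\in\fm_{>m+\nu}$ equals $[p^m]S$ for a unique $S\in\fm_{>\nu}$. Uniqueness implies that $S\in K(R)$.

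\begin{lemma}\label{lem:break}
Assume that $\cF[p]\subset F$. Let $R\in F$ have valuation $a\nu$, where $0<a<p^2$ and $p\nmid a$, and let $[p]Q=R$. Then $F(Q)/F$ is a totally ramified abelian extension of degree $p^2$. It has a single ramification break, equal to $p^2-a$ in both numberings.
\end{lemma}

\begin{proof}
The conjugates of $Q$ over $F$ are translates of $Q$ by $\cF[p]$, so $F(Q)/F$ is Galois and its group embeds in $\cF[p]$. Since $v(F^\times)=\nu\Z$ and $v(Q)=a\nu/p^2$ by (D1), the extension is totally ramified of degree $p^2$.

Let $v'$ be the normalised valuation of $F(Q)$, let $\Pi$ be a uniformiser, and let $\sigma\ne1$ be in the Galois group. We have $v'(Q)=a$. Also $v'(\sigma Q-Q)=p^2$, because non-zero $p$-torsion points have valuation $\nu$. The lower break of $\sigma$ is $i=v'(\sigma\Pi/\Pi-1)\ge1$. Write $Q=\Pi^a\eta$ with $\eta$ a unit. Then $v'(\sigma\eta/\eta-1)>i$, whereas $v'((\sigma\Pi/\Pi)^a-1)=i$ because $p\nmid a$. Hence
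\[
i=v'(\sigma Q/Q-1)=p^2-a.
\]
The two numberings agree up to the first break.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Let $N=\Gal(F(E[p^2])/F)$ and $m=p^2-1$. Writing $\rho_{E,p^2}(\sigma)=1+pX_\sigma$, we embed $N$ in $\fg_1$ by $\sigma\mapsto X_\sigma$. In particular, $N$ is abelian.

If $P\in\cE[p^2]$ has order $p^2$, then Lemma~\ref{lem:break} applies to $R=[p]P$ with $a=1$. So $F(P)/F$ has degree $p^2$ and its only break is $m$. By (R1), the group $N^m$ surjects onto $\Gal(F(P)/F)$, while $N^{m+1}$ fixes every such $P$. Therefore
\[
\#N^m\ge p^2\qquad\text{and}\qquad N^{m+1}=1.
\]
By (R2), $N^m$ is a $\Gamma_{\Qp}$-equivariant quotient of $U_F^m/U_F^{m+1}$. But $m$ is the ramification index of $F/\Qp$, so $U_F^m=1+p\cO_F$, and $1+px\mapsto\bar x$ identifies $U_F^m/U_F^{m+1}$ equivariantly with the residue field of $F$. The inertia group $I$ acts trivially on this field. Hence $X_\sigma$ commutes with the element $\gamma$ of Lemma~\ref{lem:modp} for every $\sigma\in N^m$, which means that $X_\sigma\in\fc$. As $\#\fc=p^2$, these matrices fill $\fc$. \qed

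\section{The $p$-adic image over $\Qp$}\label{sec:local}

By Lemma~\ref{lem:modp} and Proposition~\ref{prop:key}, we may apply Lemma~\ref{lem:group} to $G$. Let $n$ be the resulting level. We identify it by means of the following statement.

\begin{proposition}\label{prop:level}
We have $n_0\ge1$, and:
\begin{enumerate}
\item $K(E[p^m])/K$ is abelian for every positive integer $m\le n_0$;
\item if $n_0$ is finite, then $K(E[p^{n_0+1}])/K$ is not abelian.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local} assuming Proposition~\ref{prop:level}]
In view of Lemmas~\ref{lem:group}, \ref{lem:ss} and~\ref{lem:modp}(iii), we need only show that $n=n_0$. For this it suffices to check that $K(E[p^m])/K$ is abelian exactly when $m\le n$.

If $m\le n$, then $\Gamma_K$ maps into the abelian group $C_{ns}(p^m)$ by Lemma~\ref{lem:modp}(ii). Suppose that $m>n$. The subgroup $\Gamma_K$ is normal in $\Gamma_{\Qp}$ of index prime to $p$, so its image contains $G_1\supseteq1+p^nM_2(\Z_p)$. Its image also contains a matrix that is non-scalar modulo $p$, because $[F:K]\ge(p^2-1)/e>p-1$. Such a matrix does not centralise $1+p^nM_2(\Z_p)$ modulo $p^{n+1}$.
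\end{proof}

\subsection{Comparison with a Lubin--Tate group}
If $e\le2$, then $6\mid d$ and $A,B\in\Z_p$; we put $u=0$ and $\cE_0=\cE$. If $e\in\{3,6\}$, then $B\in\Z_p$ and $v(A)\notin\Z$; we put $u=A$. If $e=4$, then $A\in\Z_p$ and $v(B)\notin\Z$; we put $u=B$. In the last two cases, let $\cE_0$ be the curve obtained from $\cE$ by replacing the coefficient $u$ with $0$. By \eqref{eq:AB}, either $u=0$ and $n_0=\infty$, or
\begin{equation}\label{eq:r}
v(u)=n_0+r,\qquad\text{with } r\in\{\tfrac13,\tfrac12,\tfrac23\}\text{ and } er\in\Z.
\end{equation}

In all cases $\cE_0$ is an elliptic curve over $\Z_p$ with the same reduction as $\cE$. We write $\oplus$, $\ominus$ and $[m]_0$ for the operations of its formal group. The formal group law of a short Weierstrass equation has coefficients in $\Z[A,B]$, so
\begin{equation}\label{eq:cong}
[m](t)\equiv[m]_0(t)\pmod u\qquad\text{for all } m\in\Z.
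\end{equation}

A supersingular curve over $\F_p$ with $p\ge5$ has trace of Frobenius zero, so its Frobenius has square $-p$. Thus $[-p]_0(t)\equiv t^{p^2}\bmod p$. This has two consequences. First, the results of Section~\ref{sec:ram} on division by $p$ apply to $\cE_0$ as well as to $\cE$. Second, the formal group of $\cE_0$ is a Lubin--Tate group for $\Q_{p^2}$ with uniformiser $-p$, so every $K(\cE_0[p^m])$ is abelian over $K$ \cite{LT}.

\begin{lemma}\label{lem:hasse}
Suppose that $u\ne0$. Then $v([p]_0z)=v(u)+p\nu$ for every non-zero $z\in\cE[p]$, and $n_0\ge1$.
\end{lemma}

\begin{proof}
Replace the coefficient $u$ by an indeterminate $T$, and let $[p]_T(t)\in\Z_p[T][[t]]$ be the resulting multiplication by $p$. Modulo $p$ it is a series in $t^p$. Its coefficient of $t^p$ modulo $p$ is the Hasse invariant $H(T)$, that is, the coefficient of $X^{p-1}$ in $(X^3+AX+B)^{(p-1)/2}$ \cite[\S12.4]{KM}, \cite[V.4.1]{Sil}. Supersingularity gives $p\equiv2\bmod3$ when $u=A$, and $p\equiv3\bmod4$ when $u=B$. In these two cases, the binomial theorem gives
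\[
H'(0)=\frac{p-1}2\binom{(p-3)/2}{(p-2)/3}B^{(p-5)/6}
\qquad\text{and}\qquad
H'(0)=\frac{p-1}2\binom{(p-3)/2}{(p+1)/4}A^{(p-7)/4}
\]
respectively, and both are units. We may therefore write $[p]_T(t)-[p]_0(t)=T\,g(T,t)$, where
\[
g(T,t)\equiv H'(0)\,t^p \pmod{(p,\ Tt^p,\ t^{2p})}.
\]
As $[p]z=0$ and $v(z)=\nu$, we find that $[p]_0z=-u\,g(u,z)$ has valuation $v(u)+p\nu$.

On the other hand, $[p]_0(t)\equiv-t^{p^2}\bmod pt$ gives $v([p]_0z)\ge1+\nu$. So $v(u)\ge p/(p+1)>2/3$, and $n_0\ge1$ by \eqref{eq:r}.
\end{proof}

\subsection{Cartan image: proof of Proposition~\ref{prop:level}(i)}
It is enough to prove that
\begin{equation}\label{eq:fields}
K(\cE[p^m])=K(\cE_0[p^m])\qquad\text{for } 1\le m\le n_0.
\end{equation}
Let $P\in\cE[p^m]$. By \eqref{eq:cong} we have $v([p^m]_0P)\ge v(u)>m+\nu$, so (D2) provides $S\in\fm_{>\nu}$ with $[p^m]_0S=[p^m]_0P$. Then $P_0=P\ominus S$ lies in $\cE_0[p^m]$, and $v(P-P_0)>\nu$. If $\sigma\in\Gamma_K$ fixes $P_0$, then $v(\sigma P-P)>\nu$. The difference of $\sigma P$ and $P$ on $\cE$ is thus a $p$-power torsion point in $\fm_{>\nu}$, and so it is zero. This proves one inclusion. Exchanging the two curves proves the other. \qed

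\subsection{Maximal growth: proof of Proposition~\ref{prop:level}(ii)}
Suppose for a contradiction that $K(\cE[p^{n_0+1}])/K$ is abelian. Then so is $L/K$, where $L=K(\cE[p^{n_0+1}],\cE_0[p^{n_0+1}])$. Take $P\in\cE[p^{n_0+1}]$ of exact order $p^{n_0+1}$, and put $z=[p^{n_0}]P\in F$. We now work in the formal group of $\cE_0$.

By \eqref{eq:cong}, the point $[p^{n_0}]_0P\ominus z$ has valuation at least $v(u)>n_0+\nu$. By (D2) it equals $[p^{n_0}]_0S$ for some $S\in L$. The point $P'=P\ominus S$ then lies in $L$ and satisfies $[p^{n_0}]_0P'=z$.

By Lemma~\ref{lem:hasse} and (D2), we can also write $[p]_0z=[p^{n_0}]_0R$ with $R\in F$ and
\[
v(R)=r+p\nu=a\nu,\qquad\text{where } a=(p^2-1)r+p.
\]
By \eqref{eq:r}, the integer $a$ is prime to $p$ and less than $p^2$. Choose $Q$ with $[p]_0Q=R$. Then
\[
[p^{n_0+1}]_0Q=[p]_0z=[p^{n_0+1}]_0P',
\]
so $Q\ominus P'\in\cE_0[p^{n_0+1}]$ and $Q\in L$. In particular, $F(Q)/K$ is abelian.

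We have $\cE_0[p]\subset F$ by \eqref{eq:fields}, so Lemma~\ref{lem:break} shows that $F(Q)/F$ has the single break $p^2-a$. Since $F/K$ is tame of ramification index $(p^2-1)/e$, the extension $F(Q)/K$ has an upper break at
\[
\frac{e(p^2-a)}{p^2-1}=\frac{ep}{p+1}-er.
\]
This number is an integer by (R3), and $er\in\Z$. Hence $p+1$ divides $e$, which is impossible because $e\le6$. \qed

\section{Elliptic curves over $\Q$}\label{sec:global}

We use two known results about a non-CM elliptic curve $E/\Q$.
\begin{itemize}
\item[(G1)] The group $\im\rho_{E,p^\infty}$ is open in $\GL_2(\Z_p)$ (Serre \cite[IV, \S2.2]{Ser68}).
\item[(G2)] If $p>5$, then $\im\rho_{E,p}$ is not conjugate to $D\cup wD$, where $D$ is the group of cubes in $C_{ns}(p)$ (Furio--Lombardo \cite[Theorem 1.6]{FL}, completing work of Le Fourn and Lemos \cite{LFL}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
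Let $G=\im\rho_{E,p^\infty}$ now denote the global image, in a basis for which $G(p)\subseteq C_{ns}^+(p)$. It contains the image of a decomposition group at $p$, and $E/\Qp$ satisfies Setup~\ref{setup}. By Lemma~\ref{lem:modp}(i) and Proposition~\ref{prop:key}, the local image satisfies the hypotheses of Lemma~\ref{lem:group}, and hence so does $G$. The level $n$ given by that lemma is finite by (G1), since $C_{ns}^+$ is not open.

It remains to show that $G(p)=C_{ns}^+(p)$. By Lemma~\ref{lem:modp}(iii), the index is $1$ or $3$. A subgroup of index $3$ meets the cyclic group $C_{ns}(p)$ in $D$, so it is the inverse image of a Sylow $2$-subgroup of $C_{ns}^+(p)/D$, a group of order $6$. It is therefore conjugate to $D\cup wD$, which (G2) excludes. Lemma~\ref{lem:group} now gives $G=\pi_n^{-1}(C_{ns}^+(p^n))$.
\end{proof}

\end{document}
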